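\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\title[Critical polymers on hierarchical lattices]{Critical behavior of directed polymers on hierarchical lattices with site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the directed polymer with site disorder on the diamond lattice with $b$ branches of $s$ edges. For all $b\ge s$ we find the critical exponent of the gap $F$ between the annealed and quenched free energies. For $b=s$ we determine $F$ at high temperature up to a bounded factor, which closes the gap between the bounds of Lacoin and Moreno. For $b>s$ we prove a dichotomy. Either the critical point $\gb_c$ equals the explicit $L^2$ threshold and $\log(1/F)\asymp(\gb-\gb_c)^{-1/2}$, or it is strictly larger and $\log(1/F)\asymp(\gb-\gb_c)^{-3/4}$. Both cases occur for Gaussian disorder. The proofs use the analytic continuation of non-integer moments and comparisons in the convex order.
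\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and presentation of the model}

A directed polymer in a random environment is in the weak disorder phase when its normalized partition function has a positive limit, and in the strong disorder phase otherwise. A basic problem is to describe how the quenched free energy departs from the annealed one at the boundary between these phases.

On $\mathbb Z^2$ the boundary is at infinite temperature, and the difference of the free energies is now known up to a bounded factor \cite{BCT,BN}. On $\mathbb Z^d$ with $d\ge3$, weak disorder holds up to and including a critical point $\gb_c>0$, which is strictly larger than the $L^2$ threshold (see \cite{JL,L} and the references there). Lacoin \cite{L} proved that the difference vanishes faster than any power of $\gb-\gb_c$. He conjectured that it behaves like $\exp(-(\gb-\gb_c)^{-\nu+o(1)})$ for some $\nu>0$. Upper and lower bounds of this form, with different exponents, are recorded in \cite[Theorem A]{BN}.

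Polymers on diamond lattices were introduced in \cite{CD,DGr}; see \cite{MG} for a study of the transition with bond disorder. For site disorder, Lacoin and Moreno \cite{LM} showed that the cases $b<s$, $b=s$ and $b>s$ correspond to $d=1$, $d=2$ and $d\ge3$. They found the order of the free energy for $b<s$. For $b=s$ they obtained bounds which do not match, and for $b>s$ they left the critical point undetermined. Later work \cite{ACK,C1,C2,CL} concerns scaling limits for $b\le s$. We know of no rigorous result on the critical behavior for $b>s$.

This paper has two goals:
\begin{itemize}
\item to decide when the critical point coincides with the $L^2$ threshold;
\item to compute the critical exponent of the free energy for every $b\ge s$.
\end{itemize}

Fix integers $b,s\ge2$. The graph $D_0$ is a single edge, and $D_{n+1}$ is obtained by substituting $b$ parallel branches of $s$ edges for each edge of $D_n$. Let $\Gamma_n$ be the set of directed paths between the two ends of $D_n$. There are $b^{(s^n-1)/(s-1)}$ of them, each with $s^n-1$ interior vertices. These vertices carry i.i.d.\ centered variables $\omega_v$ of unit variance. We write $Q$ both for their law and for expectation. As in \cite{LM}, we assume that
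\[
\lambda(\gb):=\log Q e^{\gb\omega}<\infty\qquad\text{for all }\gb>0 .
\]
With $A_v=e^{\gb\omega_v-\lambda(\gb)}$, the normalized partition function is
\[
W_n=W_n(\gb):=\frac1{|\Gamma_n|}\sum_{g\in\Gamma_n}\prod_{v\in g}A_v ,
\]
where the product is over interior vertices. We have $W_0=1$ and
\begin{equation}\label{rec}
W_{n+1}\stackrel{\mathcal L}{=}\frac1b\sum_{i=1}^bY_i,\qquad
Y_i=\prod_{j=1}^sW_n^{(i,j)}\prod_{j=1}^{s-1}A^{(i,j)},
\end{equation}
where all the factors are independent copies of $W_n$ and $A$.

We use the following facts from \cite{LM}. The sequence $W_n$ is a martingale, with limit $W_\infty$. The annealed minus the quenched free energy is
\[
F(\gb):=-\lim_{n\to\infty}s^{-n}Q\log W_n=-\lim_{n\to\infty}s^{-n}\log W_n\quad\text{a.s.}
\]
There is $\gb_c\in[0,\infty]$ such that $W_\infty>0$ a.s.\ and $F=0$ for $\gb\le\gb_c$, while $W_\infty=0$ a.s.\ and $F>0$ for $\gb>\gb_c$. Finally, $\gb_c>0$ if and only if $b>s$, and $\gb_c<\infty$ for Gaussian disorder.

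\section{Results}

From now on $b\ge s$. The positive constants $c,C$, and those implied by $\asymp$ and $O(\cdot)$, depend on $b$, $s$ and the law of $\omega$, and may change from line to line. Set
\[
\gamma(\gb):=\lambda(2\gb)-2\lambda(\gb),\qquad
\kappa:=\frac{\pi\sqrt s}{\sqrt2\,(s-1)} .
\]
The function $\gamma$ is continuous and strictly increasing. The $L^2$ threshold $\gb_2$ is the solution of
\[
\gamma(\gb_2)=\gamma_2:=\frac s{s-1}\log\frac bs-\log\frac{b-1}{s-1},
\]
with $\gb_2=\infty$ if there is none. The martingale is bounded in $L^2$ exactly when $\gb\le\gb_2$, so $\gb_2\le\gb_c$.

We begin with the marginal case, for which \cite{LM} gives $e^{-C/\gb^2}\le F(\gb)\le Ce^{-c/\gb}$.

\begin{theorem}\label{th:marg}
Let $b=s$. As $\gb\downarrow0$,
\[
F(\gb)\asymp\gamma(\gb)^{\frac{(s+1)\log s}{6(s-1)}}\;s^{-\kappa/\sqrt{\gamma(\gb)}} .
\]
If $Q|\omega|^3<\infty$, this reads $F(\gb)\asymp\gb^{\frac{(s+1)\log s}{3(s-1)}}s^{-\kappa/\gb}$.
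\end{theorem}

\begin{rem}
The constant $\kappa$ was identified by Alberts, Clark and Koci\'c \cite{ACK} as the threshold for the variance of $W_n(\hat\gb/n)$. Clark and Lochridge \cite{CL} proved a limit theorem in the critical window, and formally derived from it the second expression above. Their limit theorem, together with \cite{C2} and the criteria of \cite{LM}, offers another route to Theorem \ref{th:marg}. Our proof does not use these scaling limits, and it also applies when $b>s$.
\end{rem}

The main result is the following.

\begin{theorem}\label{th:main}
Let $b>s$ and $\gb_c<\infty$. Put $W^*:=W_\infty(\gb_2)$ and $\gep:=\gb-\gb_c$. The following holds as $\gep\downarrow0$.
\begin{itemize}
\item[(I)] If $W^*\in L^z$ for some $z>2$, then $\gb_c=\gb_2$ and
\[
F(\gb)\asymp s^{-2\kappa/\sqrt{\gamma'(\gb_c)\,\gep}} .
\]
\item[(II)] If $Q[(W^*)^2\log W^*]<\infty$ but $W^*\notin L^z$ for all $z>2$, then $\gb_c=\gb_2$ and
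\[
\exp(-C\gep^{-1/2})\le F(\gb)\le\exp(-c\,\gep^{-1/2}).
\]
\item[(III)] If $Q[(W^*)^2\log W^*]=\infty$, then $\gb_c>\gb_2$ and
\[
\exp(-C\gep^{-3/4})\le F(\gb)\le\exp(-c\,\gep^{-3/4}).
\]
\end{itemize}
\end{theorem}

This proves the hierarchical counterpart of the conjecture in \cite{L}, and gives the value of the exponent. Both exponents occur, and the critical point can be explicit.

\begin{proposition}\label{prop:ex}
Let $\omega$ be standard Gaussian, so that $\gb_2=\sqrt{\gamma_2}$.

$(i)$ Case {\rm(I)} holds for $(b,s)=(3,2)$, and thus $\gb_c=\sqrt{\log(9/8)}$. For each $K>1$ it also holds when $s<b\le Ks$ and $s$ is large enough.

$(ii)$ Case {\rm(III)} holds when $\gamma_2>\frac{2\log s}{s-1}$. This includes $s=2$ with $b\ge15$, and all pairs with $b\ge3s^3$.
\end{proposition}

\begin{rem}
Here is the picture behind the exponent $3/4$. We show that in case (III), the function $z\mapsto QW_\infty(\gb_c)^z$ has a singularity of order $3/2$ at some $z_c<2$. A small perturbation of the critical law then moves, in the variable $\log W$, like a $3/2$-stable walk killed near the origin. A source of strength $\gep$ builds up a mass $\gep X^{1/2}$ at distance $X$ in time $X^{3/2}$. The nonlinearity takes over when this mass reaches $X^{-3/2}$, which happens at a time of order $\gep^{-3/4}$.

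We were guided by the analogy with parking on trees \cite{ACCH} and with the Derrida--Retaux recursion, whose exponent $1/2$ is established in \cite{DR}. The convex order is used for polymers on $\mathbb Z^d$ in \cite{L}. The test functions of Section \ref{sec:low} belong to the class which appears in the tensorization of $\Phi$-entropies \cite{LO}.
\end{rem}

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:cx} collects facts on the convex order and finite-volume bounds on $F$.
\item Section \ref{sec:mom} describes the critical point and proves Proposition \ref{prop:ex}.
\item Section \ref{sec:L2} proves Theorem \ref{th:marg}, case (I), and the upper bound in case (II).
\item Section \ref{sec:up} proves the upper bound in case (III).
\item Section \ref{sec:low} proves the lower bounds in cases (II) and (III).
\item Section \ref{sec:open} lists what is left open.
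\end{itemize}

\section{Convex order and free energy}\label{sec:cx}

\subsection{The convex order}
For a law $\mu$ on $[0,\infty)$, let $T_\gb\mu$ be the law of the right side of \eqref{rec} when the $W^{(i,j)}$ have law $\mu$. Then $W_n$ has law $\mu_n^\gb=T_\gb^n\delta_1$. The map $(\gb,\mu)\mapsto T_\gb\mu$ is weakly continuous, and it raises the mean to the power $s$.

For two laws with the same finite mean, write $\mu\preceq\nu$ if
\[
k_{\mu,\nu}(t):=\int(t-y)_+\,(\nu-\mu)(\mathrm dy)\ge0\qquad\text{for all }t\ge0 .
\]
This is the convex order. It passes to weak limits whenever the means do. The function $k_{\mu,\nu}$ is $1$-Lipschitz and at most $t$.

Let $\mu\preceq\nu$, and let $Y\sim\mu$ and $Y'\sim\nu$ be independent of a nonnegative pair $(U,V)$. If $\phi$ is convex and continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, Taylor's formula gives the \emph{replacement formula}
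\begin{equation}\label{repl}
Q\phi(UY'+V)-Q\phi(UY+V)=\int_0^\infty Q\big[U^2\phi''(tU+V)\big]k_{\mu,\nu}(t)\dd t
\end{equation}
whenever the expectations on the left are finite. In particular, two ordered laws with the same finite moment of some order $z>1$ are equal.

The law of $A$ increases with $\gb$ for $\preceq$. Indeed, the weights at two temperatures are nondecreasing functions of $\omega$ which have the same mean and cross once. Since \eqref{rec} is affine in each factor, $T_\gb\mu$ increases with $\mu$ and with $\gb$. Hence $\mu_n^\gb$ increases with $n$ and with $\gb$.

For $\gb\le\gb_c$, the law $\mu^\gb_\infty$ of $W_\infty$ is a fixed point of $T_\gb$. Its mean $m\in(0,1]$ satisfies $m=m^s$, so $m=1$. Therefore $\mu_n^\gb\preceq\mu_\infty^\gb$, and $QW_n^z\uparrow QW_\infty^z$ for $z\ge1$. Every fixed point with mean one dominates $\delta_1$, hence also $\mu_\infty^\gb$.

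\subsection{Finite-volume criteria}
The first two parts of the next lemma are the percolation and fractional moment arguments of \cite{LM}.

\begin{lemma}\label{lem:fv}
There is $p_*<1$ such that the following holds for all $n$ and all $\gb$ in a given bounded interval.
\begin{itemize}
\item[(a)] If $t\in(0,1]$ and $Q(W_n\ge t)\ge p_*$, then $F\le s^{-n}(\log(b/t)+\lambda(\gb))$.
\item[(b)] For $\theta\in(0,1)$ we have $-F\le\theta^{-1}s^{-n}\log(b^{1-\theta}QW_n^\theta)$.
\item[(c)] If $Q[W_n\log W_n]\ge\log b+2$, then $F\ge cs^{-3n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $p_*$ so that $x\mapsto1-(1-x^s)^b$ maps $[p_*,1]$ into itself. View $D_{n+m}$ as $D_m$ with a copy of $D_n$ on each edge, and call an edge open if its partition function is at least $t$. With probability at least $p_*$ there is an open path $g\in\Gamma_m$. We select one without looking at the vertices of $D_m$. Then $W_{n+m}\ge(t/b)^{s^m}\prod_{v\in g}A_v$, and the law of large numbers gives the claim as $m\to\infty$.

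(b) By subadditivity of $x^\theta$, the sequence $v_n=b^{(1-\theta)/(s-1)}QW_n^\theta$ satisfies $v_{n+1}\le v_n^s$. It remains to use $Q\log W_m\le\theta^{-1}\log v_m$.

(c) Jensen's inequality under the size-biased law, together with $QW_n^2\le e^{\gamma s^n}$, gives
\[
Q[W_n\log^2(e+W_n)]\le\log^2(e+QW_n^2)\le Cs^{2n}.
\]
For $0<\tau\le1/2$, Taylor's formula then yields
\[
QW_n^{1-\tau}\le1-\tau Q[W_n\log W_n]+C\tau^2s^{2n},
\]
where we may take $C\ge2$. With $\tau=s^{-2n}/C$, the right side is at most $(be)^{-\tau}$. Apply (b) with $\theta=1-\tau$.
\end{proof}

\section{Non-integer moments and the critical point}\label{sec:mom}

\subsection{A recursion for the moments}
For $\Re z>0$, set
\[
\alpha_\gb(z):=(sb^{1-z})^{\frac1{s-1}}QA^z,\qquad u_n(z):=\alpha_\gb(z)\,QW_n^z .
\]
The function $u_n$ is the Laplace transform of a positive measure, namely
\[
u_n(z)=(sb)^{\frac1{s-1}}Q\big[(b^{-\frac1{s-1}}AW_n)^z\big].
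\]
Hence $u_n''>0$ on the real axis. The same is true, where it is finite, of the function built from any law with mean one. For real $z>1$, $u_n(z)$ is nondecreasing in $n$, and $\partial_\gb\alpha_\gb(z)>0$ when $\gb>0$.

Let $R_z(y):=(\sum_iy_i)^z-\sum_iy_i^z$. Taking moments in \eqref{rec} gives
\begin{equation}\label{main}
u_{n+1}(z)-u_n(z)=G(u_n(z))-\Delta_n(z),
\end{equation}
where
\[
G(u):=\frac{u^s-1}s-(u-1),\qquad
\Delta_n(z):=\frac{s-1}s-\alpha_\gb(z)b^{-z}QR_z(Y_1,\dots,Y_b).
\]
The function $G$ is nonnegative on $[0,\infty)$ and vanishes there only at $1$, where it has a double zero. We shall often use the following consequence of \eqref{main}:
\begin{equation}\label{trap}
u_n(z)\le1\ \text{ and }\ \Delta_n(z)\ge0\quad\Longrightarrow\quad u_{n+1}(z)\le1 .
\end{equation}

In each variable, $R_z$ is concave for $z\in[1,2]$ and convex for $z\ge2$. So $\Delta_n(z)$ is nondecreasing in $n$ in the first range, and nonincreasing in the second.

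If $y_1\ge y_2\ge\dots\ge y_b$, then locally uniformly in $\Re z>0$,
\begin{equation}\label{Rbound}
|R_z(y)|\le C\big(y_1^{\Re z-1}y_2+y_2^{\Re z}\big).
\end{equation}
For $\Re z\le2$ this is at most $C(y_1y_2)^{\Re z/2}$. Consequently, the function $\Delta$ built from \emph{any} law with mean one is holomorphic on $\{0<\Re z<2\}$ and continuous on $(0,2]$. If the law has a second moment, $\Delta$ is holomorphic on $\{0<\Re z<3\}$.

At $z=2$ the function $\Delta$ does not depend on the law:
\begin{equation}\label{delta}
-\Delta(2)=\delta:=\frac{s-1}s\big(e^{\gamma(\gb)-\gamma_2}-1\big),\qquad
u_0(2)=\frac{b(s-1)}{s(b-1)}\,e^{\gamma(\gb)-\gamma_2}.
\end{equation}
Thus $u_n(2)\to\infty$ for $\gb>\gb_2$, while $u_n(2)\uparrow1$ for $\gb=\gb_2$. In the latter case $u_n(2)<1$ for all $n$ if $b>s$.

\subsection{Fixed points}
We use Landau's theorem \cite[Ch.~II, Theorem 5b]{W}: a finite abscissa of convergence of the Laplace transform of a positive measure is a singular point of that transform.

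\begin{lemma}\label{lem:fix}
Let $\mu$ be a fixed point of $T_\gb$ with mean one. Put $u(z)=\alpha_\gb(z)\int t^z\dd\mu$ and $\bar z=\sup\{z\le2:u(z)<\infty\}$. Then $\bar z>1$, $u(\bar z)<\infty$, and $G(u)=\Delta$ on $(0,\bar z]$. If $\bar z<2$, then $u(\bar z)=1$.
\end{lemma}

\begin{proof}
The identity $G(u)=\Delta$ holds on $(0,\bar z)$, and $\Delta$ is bounded near $\bar z$. So $u(\bar z)<\infty$, and the identity extends to $\bar z$. Suppose that $\bar z<2$ and $u(\bar z)\ne1$. Then $G'(u(\bar z))\ne0$, so $G^{-1}\circ\Delta$ continues $u$ holomorphically through $\bar z$. This contradicts Landau's theorem. Finally $\bar z>1$, because $u(1)=s^{1/(s-1)}\ne1$.
\end{proof}

\begin{proposition}\label{prop:sing}
Let $\gb_2\le\gb\le\gb_c$ with $\gb<\infty$, and define $u$ and $\bar z$ from $\mu=\mu_\infty^\gb$. Then $u(\bar z)=1$, and $\bar z=2$ if and only if $\gb=\gb_2$. As $q\downarrow0$, one of the following holds for some $C>0$.
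\begin{itemize}
\item[(a)] $u(\bar z-q)-1\sim-Cq^{1/2}$, and $\gb<\gb_c$.
\item[(b)] $u(\bar z-q)-1\sim Cq$, $\bar z=2$, and $u(z)<1$ for $z$ slightly larger than $2$.
\item[(c)] $u(\bar z-q)-1\sim Cq^{3/2}$, and $u=\infty$ on $(\bar z,\infty)$.
\end{itemize}
In cases {\rm(b)} and {\rm(c)}, we have $u>1$ on $[1,\bar z)$ and $\gb=\gb_c$.
\end{proposition}

\begin{proof}
The first assertions follow from Lemma \ref{lem:fix} and the discussion of $z=2$. The function $\Delta$ associated with $\mu$ is holomorphic near $\bar z$, and has there a zero of finite order $k\ge1$. Near $1$, the function $G$ is the square of a biholomorphic map. Solving $G(u)=\Delta$ therefore gives
\[
u(\bar z-q)-1\sim\pm Cq^{k/2}.
\]
Moreover, $u$ extends holomorphically through $\bar z$ if $k$ is even. If $k$ is odd, $u$ is singular at $\bar z$, so it is infinite beyond $\bar z$.

If $k=1$, convexity forces the minus sign. If $k\ge3$, then $u'(\bar z-)=0$. As $u''$ is bounded below on $[1,\bar z)$, we get $u(\bar z-q)-1\ge cq^2$. Hence $k\le4$ and the sign is plus.

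Suppose that $k$ is even. By Landau's theorem $u$ is finite beyond $\bar z$, so $\bar z=2$ and $\gb=\gb_2$. We claim that $u(z)\le1$ for every $z>2$ at which $u$ is finite. If $b=s$, then $u(z)=b^{(2-z)/(b-1)}$ and this is clear. If $b>s$, then $\mu_n^\gb\ne\mu$, so $u_n(z)<u(z)$. Also $\Delta_n(z)\ge\Delta(z)=G(u(z))$. If we had $u(z)>1$, then for large $n$
\[
u_{n+1}(z)-u_n(z)\le G(u_n(z))-G(u(z))<0,
\]
which is impossible. This proves the claim. Strict convexity now gives $u'(2)<0$, so $k=2$ and we are in case (b).

Let $k=1$, and pick $z\in(1,\bar z)$ with $u(z)<1$. By \eqref{main}, $\Delta_n(z)\to G(u(z))>0$. So for some $n$ we have $u_n(z)<1$ and $\Delta_n(z)>0$. These two inequalities persist at some $\gb'>\gb$. By \eqref{trap} and the monotonicity of $\Delta_n(z)$, the martingale is then bounded in $L^z$ at $\gb'$. Thus $\gb<\gb_c$.

In cases (b) and (c), $u>1$ on $[1,\bar z)$ by strict convexity. Suppose that there is $\gb'\in(\gb,\gb_c]$, with associated function $\tilde u$ and exponent $\tilde z$. By monotonicity in $\gb$ we have $\tilde z\le\bar z$ and $1=\tilde u(\tilde z)>u(\tilde z)\ge1$. This is absurd, so $\gb=\gb_c$.
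\end{proof}

At $\gb=\gb_2$, we have $u'(2-)<\infty$ if and only if $Q[(W^*)^2\log W^*]<\infty$. So cases (I), (II), (III) of Theorem \ref{th:main} correspond to the alternatives (b), (c), (a) at $\gb_2$. This proves the assertions of the theorem about $\gb_c$.

We write $\mu_c$, $u_c$, $z_c$ for $\mu$, $u$, $\bar z$ at $\gb_c$. Alternative (b) holds at $\gb_c$ in case (I), and also when $b=s$. In cases (II) and (III),
\begin{equation}\label{threehalves}
u_c(z_c-q)-1\sim Cq^{3/2},
\end{equation}
with $z_c=2$ in case (II) and $1<z_c<2$ in case (III).

\subsection{Proof of Proposition \ref{prop:ex}}
We work at $\gb_2$, where $QA^z=e^{\gamma_2z(z-1)/2}$.

$(i)$ From $u_\infty(2)=1$ we get $QY_1^2\le\frac{b-1}{s-1}$. Hence
\[
b^{-3}QR_3\le r:=\frac{b-1}{b^2}\Big(3\,\frac{b-1}{s-1}+b-2\Big).
\]
By \eqref{trap}, the third moments are bounded as soon as $\alpha_{\gb_2}(3)\le1$ and $\alpha_{\gb_2}(3)\,r\le\frac{s-1}s$. For $(b,s)=(3,2)$ we have $\alpha_{\gb_2}(3)=\frac{81}{256}$ and $r=\frac{14}9$, whose product is $\frac{63}{128}<\frac12$. For $b\le Ks$, both $\gamma_2$ and $\log r$ are $O_K(1/s)$, while $\log\alpha_{\gb_2}(3)=-\frac{\log s}{s-1}+O_K(1/s)$. So both conditions hold for large $s$.

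$(ii)$ The function $\log u(z)-\gamma_2z(z-1)/2$ is convex. It equals $\frac{\log s}{s-1}$ at $z=1$ and $-\gamma_2$ at $z=2$. Therefore $u'(2-)\ge\frac{\gamma_2}2-\frac{\log s}{s-1}>0$, which excludes (b) and (c). For the examples, note that $e^{\gamma_2}=\frac{b^2}{4(b-1)}$ when $s=2$, and that $(s-1)\gamma_2\ge\log(b/s)-1$ in general. \qed

\section{Second moment method: the case $\gb_c=\gb_2$}\label{sec:L2}

In this section $\gb_c=\gb_2$ and $\gb>\gb_c$. The sequence $y_n:=u_n(2)-1$ satisfies
\[
y_{n+1}=y_n+g(y_n),\qquad g(y):=\delta+G(1+y)=\delta+ay^2+a'y^3+O(y^4),
\]
with $a=\frac{s-1}2$ and $a'=\frac{(s-1)(s-2)}6$. For small $\eta>0$, let $N:=\min\{n:y_n\ge\eta\}$. We compute $N$ and then compare $F$ with $s^{-N}$.

\subsection{Control of the variance}
\begin{lemma}\label{lem:N}
For fixed small $\eta$, as $\gb\downarrow\gb_c$,
\[
N=\begin{cases}
2\kappa\,(\gamma(\gb)-\gamma_2)^{-1/2}+O(1)&\text{if }b>s,\\[1mm]
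\kappa\,\gamma(\gb)^{-1/2}+\frac{s+1}{6(s-1)}\log\frac1{\gamma(\gb)}+O(1)&\text{if }b=s.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\Phi(y):=\int_0^y\frac{\mathrm dv}{g(v)}+\frac12\log g(y)$. Near $0$ we have $(g')^2=O(g)$, so Taylor's formula gives
\[
\Phi(y+g(y))-\Phi(y)=1+O(g(y)).
\]
Since $g(y_n)=y_{n+1}-y_n$, these errors have a bounded sum as long as $|y_n|\le\eta$. Also, uniformly for $|v|\le2\eta$,
\[
\frac1{g(v)}=\frac1{\delta+av^2}-\frac{a'v^3}{(\delta+av^2)^2}+O(1).
\]

If $b>s$, then $y_n$ enters $[-\eta,-\eta/2]$ after $O(1)$ steps. Hence
\[
N=\Phi(\eta)-\Phi(-\eta)+O(1)=\frac\pi{\sqrt{a\delta}}+O(1).
\]
If $b=s$, then $y_0=O(\delta)$, so $\Phi(y_0)=\frac12\log\delta+O(1)$. Hence
\[
N=\frac\pi{2\sqrt{a\delta}}+\frac12\Big(1-\frac{a'}{a^2}\Big)\log\frac1\delta+O(1).
\]
It remains to insert \eqref{delta}.
\end{proof}

\subsection{Upper bound on the free energy}
We claim that
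\begin{equation}\label{conv}
\mu_N^\gb\Rightarrow\mu_c\qquad\text{as }(\gb,\eta)\to(\gb_c,0).
\end{equation}
Indeed $\limsup u_N(2)\le1=u_c(2)$. So every limit point $\nu$ has mean one, and its second moment is at most that of $\mu_c$. Moreover $\nu\succeq\mu_c$. This is trivial if $b=s$. If $b>s$, then $N\to\infty$, so $\nu\succeq\mu_n^{\gb_c}$ for every $n$. It follows that $\nu=\mu_c$.

The law $\mu_c$ has no atom at $0$. By \eqref{conv} and Lemma \ref{lem:fv}(a), we have $F\le Cs^{-N}$ once $\eta$ and $\gb-\gb_c$ are small. With Lemma \ref{lem:N}, this gives the upper bounds in Theorem \ref{th:marg} and in cases (I) and (II).

\subsection{Lower bound on the free energy}
Assume now alternative (b), and fix $z\in(2,3)$ with $u_c(z)<1$. The variables $W_N$ are bounded in $L^2$, so $R_z(Y_1,\dots,Y_b)$ is uniformly integrable by \eqref{Rbound}. By \eqref{conv}, $\Delta_N(z)\to G(u_c(z))>0$.

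Fix $\eta$ so small that $\Delta_N(z)>0$ for all $\gb$ close to $\gb_c$. Then $\Delta_n(z)>0$ for all $n\le N$. Also $u_0(z)<1$ for $\gb$ close to $\gb_c$. So $u_N(z)\le1$ by \eqref{trap}, and $W_N^2$ is uniformly integrable.

We claim that there is $j$ such that $QW_{N+j}^{1/2}\le\frac1{2b}$ for all $\gb$ close to $\gb_c$. Suppose not. Since $QW_n^{1/2}$ is nonincreasing in $n$, there is a sequence $\gb_i\downarrow\gb_c$ along which $QW_{N+j}^{1/2}>\frac1{2b}$ for all $j\le i$. Along a subsequence, $\mu_N^{\gb_i}$ converges to a law $\nu$ with mean one and
\begin{equation}\label{toobig}
\alpha_{\gb_c}(2)\int t^2\dd\nu\ge1+\eta .
\end{equation}

The laws $\nu_j=T_{\gb_c}^j\nu$ are the limits of $\mu_{N+j}^{\gb_i}$. They have mean one, increase for $\preceq$, and satisfy $\int\sqrt t\dd\nu_j\ge\frac1{2b}$. Hence they converge to a fixed point $\nu_\infty\ne\delta_0$, whose mean must be one. This fixed point dominates both $\nu$ and $\mu_c$. Its function $u$ therefore satisfies $u\ge u_c>1$ on $[1,2)$. Lemma \ref{lem:fix} gives $\bar z=2$ and $G(u(2))=\Delta(2)=0$. So $u(2)=1$, which contradicts \eqref{toobig}.

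The claim and Lemma \ref{lem:fv}(b) give $F\ge cs^{-N}$. Together with Lemma \ref{lem:N}, this completes the proofs of Theorem \ref{th:marg} and of case (I). \qed

\section{A Lyapunov function and the upper bound in case (III)}\label{sec:up}

Write $z=z_c\in(1,2)$. We restart the recursion from the critical law, and set $\nu_n:=T_\gb^n\mu_c$. This law dominates both $\mu_c$ and $\mu_n^\gb$. Define
\[
k_n:=k_{\mu_c,\nu_n},\qquad\rho_n(\mathrm dt):=t^{z-2}k_n(t)\dd t .
\]
The total mass $m_n$ of $\rho_n$ is finite, because $\nu_n$ has a moment of order $z$. For $0<q<z-1$ and a constant $L\ge1$, let
\[
\psi(t):=1-(1+t)^{-q},\qquad E_n:=\int(\psi+Lq)\dd\rho_n .
\]

\begin{lemma}\label{lem:lyap}
There are constants $L$, $\eta\in(0,1)$ and $C$ such that, for all small $q$ and all $\gep\le q^2$,
\[
E_n\le\eta q^{3/2}\quad\Longrightarrow\quad E_{n+1}\le(1+Cq^{3/2})E_n+Cq\gep .
\]
\end{lemma}

\begin{proof}
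The hypothesis gives $m_n\le E_n/q\le1$, so the $z$-th moment of $\nu_n$ is bounded.

\emph{Step 1: a linear operator.} We pass from $\nu_1=T_\gb\mu_c$ to $\nu_{n+1}=T_\gb\nu_n$ by replacing the $bs$ factors $W$ in \eqref{rec} one at a time. When the factor on the edge $e$ is replaced, the right side of \eqref{rec} has the form $U_eW+V_e$. Here $V_e$ is the contribution of the other branches. The variables $U_e$ and $V_e$ are independent, with means $1/b$ and $1-1/b$ and with bounded $z$-th moments.

For bounded continuous $\varphi\ge0$, apply \eqref{repl} with $\phi''(t)=t^{z-2}\varphi(t)$. We get
\begin{equation}\label{lin}
\int\varphi\dd\rho_{n+1}=\int\varphi\dd\rho_1+\int\cL\varphi\dd\rho_n,
\end{equation}
where
\[
\cL\varphi(t):=\sum_eQ\Big[U_e^z\Big(\frac{tU_e}{tU_e+V_e}\Big)^{2-z}\varphi(tU_e+V_e)\Big].
\]
With $v_n(\zeta):=\alpha_\gb(\zeta)\int t^\zeta\dd\nu_n$, we have
\begin{equation}\label{H}
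H(\zeta):=\sum_eQU_e^\zeta=\frac1s\sum_{i=0}^{s-1}v_n(\zeta)^iv_0(\zeta)^{s-1-i}.
\end{equation}

By the moment bounds, the event $\{\frac1{2b}\le U_e\le C,\ V_e\ge\frac14\}$ has probability at least $c$. Since $(1-x)^{2-z}\le1-(2-z)x$, it follows that
\[
\cL1(t)\le H(z)-\frac c{1+t}.
\]
Next, put $y=(1+t)U_e$. Then
\[
\psi(tU_e+V_e)\le1-(y+1+V_e)^{-q}\le1-y^{-q}+q(1+V_e)y^{-1-q}.
\]
As $QU_e^{z-1-q}\le1$, this gives
\[
\cL\psi(t)\le H(z)-(1+t)^{-q}H(z-q)+\frac{Cq}{1+t}.
\]
We fix $L$ so large that the terms in $1/(1+t)$ cancel. We obtain
\begin{equation}\label{super}
\cL(\psi+Lq)\le H(z)(\psi+Lq)-\big(H(z-q)-H(z)\big)(1-\psi).
\end{equation}

\emph{Step 2: estimates on $H$.} For $\zeta\in\{z-q,z\}$ we have
\[
v_n(\zeta)=v_0(\zeta)+\alpha_\gb(\zeta)\zeta(\zeta-1)\int t^{\zeta-z}\dd\rho_n,
\]
and $1\le u_c(\zeta)\le v_0(\zeta)\le u_c(\zeta)+C\gep$. In particular $H(z)\le1+C(\gep+m_n)$.

Using \eqref{threehalves} and $t^{-q}\ge1-\psi(t)$, we also get
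\[
v_n(z-q)-v_n(z)\ge cq^{3/2}-C\gep-Cqm_n-C\int\psi\dd\rho_n\ge cq^{3/2}-C\gep-CE_n .
\]
For small $\eta$ and $q$ this is at least $cq^{3/2}/2$, and the same bound holds for $v_0$. By \eqref{H}, $H(z-q)-H(z)\ge c_1q^{3/2}$, where $c_1$ does not depend on $\eta$. Now \eqref{lin} and \eqref{super} give
\[
E_{n+1}\le E_1+(1+C\gep+Cm_n)E_n-c_1q^{3/2}(m_n-E_n).
\]
If $C\eta\le c_1$, the terms which contain $m_n$ have a nonpositive sum. So it only remains to prove that $E_1\le Cq\gep$.

\emph{Step 3: the source term.} We pass from $\mu_c=T_{\gb_c}\mu_c$ to $\nu_1$ by replacing the factors $A$ one at a time. Let $k_A$ be the function $k$ for the laws of $A$ at $\gb_c$ and at $\gb$. By \eqref{repl}, each replacement contributes to $E_1$ at most
\[
q\int Q\big[U^z\big(L+\log(1+t)+\log(1+U)+\log(1+V)\big)\big]\,t^{z-2}k_A(t)\dd t .
\]
Here $QV\le1$, $V$ is independent of $U$, and $bU$ is a product of weights $A$ and of variables with law $\mu_c$. Since $u_c'(z-)$ is finite, $Q[U^z\log(1+U)]$ is bounded. Finally $\int(t^{z-2}+t^{z-1})k_A(t)\dd t\le C\gep$, because $QA^z$ and $QA^{z+1}$ are smooth in $\gb$.
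\end{proof}

\begin{proof}[Proof of the upper bound in case {\rm(III)}]
Take $q=\sigma\gep^{1/2}$, where $\sigma$ is a large constant. Since $E_0=0$, Lemma \ref{lem:lyap} shows by induction that, for $n\le q^{-3/2}$,
\[
E_n\le Ce^C\gep q^{-1/2}=Ce^C\sigma^{-2}q^{3/2}\le\eta q^{3/2}.
\]
Let $n=\lfloor q^{-3/2}\rfloor$. Then $m_n\le q^{1/2}$, which tends to $0$ with $\gep$. As $k_n$ is $1$-Lipschitz, it tends to $0$ pointwise. Since $\mu_n^\gb\preceq\nu_n$,
\[
Q(W_n<t)\le\frac1t\int(2t-y)_+\,\nu_n(\mathrm dy)\le2\mu_c([0,2t])+\frac{k_n(2t)}t .
\]
For a small fixed $t$ and all small $\gep$, this is at most $1-p_*$. Lemma \ref{lem:fv}(a) gives $F\le Cs^{-n}\le\exp(-c\gep^{-3/4})$.
\end{proof}

\section{Multiscale analysis and lower bounds in cases (II) and (III)}\label{sec:low}

Here $z=z_c\in(1,2]$ and \eqref{threehalves} holds. We shall prove that $Q[W_n\log W_n]$ is large after the required number of steps. We compare $W_n(\gb)$ with the law $\underline\mu:=\mu_{n_0}^{\gb_c}$, where $n_0$ will be chosen later. All constants are independent of $n_0$.

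\subsection{A recursive inequality}
Let $k_n$ be the function $k$ of the pair $\underline\mu\preceq\mu_{n_0+n}^\gb$. It is nondecreasing in $n$. With $\phi_y(t):=(t+y)\log(t+y)$, set
\[
K_n(y):=\int\phi_y\dd(\mu_{n_0+n}^\gb-\underline\mu)=\int_0^\infty\frac{k_n(t)}{t+y}\dd t,\qquad
f_n(x):=e^{(z-1)x}K_n(e^x).
\]
In this section $\rho_n$ denotes the image of $t^{z-2}k_n(t)\dd t$ under $t\mapsto\log t$. Then
\begin{equation}\label{chi}
f_n=\chi*\rho_n,\qquad\chi(x):=\frac{e^{(z-1)x}}{1+e^x}.
\end{equation}

Let $U$ be $1/b$ times a product of independent factors, namely $s-1$ variables with law $\underline\mu$ and $s-1$ weights $A$ at $\gb_c$. Define
\[
\Lambda(\mathrm dx):=bs\,Q[U^z;\ \log U\in\mathrm dx],\qquad
\cP f:=\frac1{1+e^{-x}}\,(\Lambda*f).
\]
The operator $\cP$ acts on measures as well as on densities. Finally, let $\chi_+(x):=e^{-(2-z)x}\ind_{\{x\ge0\}}$.

\begin{lemma}\label{lem:ineq}
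For all small $\gep$ and all $n\ge0$,
\[
f_{n+1}\ge\cP f_n+c\,\ind_{\{x\ge0\}}\big(\gep\chi_++\chi_+*\rho_n*\rho_n\big).
\]
\end{lemma}

\begin{proof}
Let $\underline Y$ and $Y$ be the branch products in \eqref{rec} built from $(\underline\mu,\gb_c)$ and from $(\mu^\gb_{n_0+n},\gb)$. Put $\tilde K(y):=Q\phi_y(Y/b)-Q\phi_y(\underline Y/b)$. This is the integral of a nonnegative function against $\mathrm dt/(t+y)$, so $\tilde K(y+v)\ge\frac y{y+v}\tilde K(y)$ for $v\ge0$.

We have $T_{\gb_c}\underline\mu\succeq\underline\mu$. Replacing the branches one at a time, and then using Jensen's inequality, we get
\begin{equation}\label{branch}
K_{n+1}(y)\ge\sum_{i=1}^bQ\tilde K(y+V_i)\ge\frac{by}{y+1}\,\tilde K(y).
\end{equation}
Here $V_i$ is the contribution of the branches other than $i$, which has mean at most $1$.

To bound $\tilde K$, we pass from $\underline Y$ to $Y$ by replacing first the factors $A$ and then the factors $W$. By \eqref{repl}, every replacement gives a nonnegative contribution. Any subproduct of $\underline Y$ has mean one and a bounded $z$-th moment, so it lies in $[1/2,C]$ with probability at least $c$.

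For $y\ge1$, the first factor $A$ therefore contributes at least
\[
\frac cy\int\frac{k_A(t)}{1+t}\dd t\ge\frac cy\,\frac{\big(\int k_A(t)\dd t\big)^2}{\int(1+t)k_A(t)\dd t}\ge\frac{c\gep}y .
\]
Here $k_A$ is as in Section \ref{sec:up}. We used the Cauchy--Schwarz inequality, and the fact that $QA^2$ and $QA^3$ have positive derivatives at $\gb_c$.

The $j$-th factor $W$ contributes $Qg(U_j)$, where $U_j$ is $1/b$ times the product of the other factors and
\[
g(v):=vK_n(y/v)=\int\frac{v^2k_n(t)}{tv+y}\dd t,\qquad
g''(v)=\int\frac{2y^2k_n(t)}{(tv+y)^3}\dd t .
\]
The function $g$ is convex, and $U_j$ dominates $U$ in the convex order. So each of the $s$ contributions is at least $Qg(U)$. In $U_2$, one factor $W$ has already been replaced. Applying \eqref{repl} to that factor gives
\[
Qg(U_2)-Qg(U)\ge c\iint\frac{y^2k_n(t)k_n(t')}{(tt'+y)^3}\dd t\dd t'.
\]

Now put $y=e^x$ and multiply \eqref{branch} by $y^{z-1}$. The term $bs\,y^{z-1}Qg(U)$ equals $\Lambda*f_n(x)$. The double integral becomes $\chi_2*\rho_n*\rho_n(x)$, where $\chi_2(x)=e^{(z+1)x}(1+e^x)^{-3}\ge\chi_+(x)/8$. The term $\gep/y$ becomes $\gep\chi_+(x)$. Since $y/(y+1)\ge1/2$ for $x\ge0$, the lemma follows.
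\end{proof}

\subsection{A Green function estimate}
In this subsection $u_n$ and $\Delta_n$ are taken at $\gb_c$. The Laplace transform of $\Lambda$ is
\[
h(q):=\int e^{-qx}\Lambda(\mathrm dx)=u_{n_0}(z-q)^{s-1}.
\]
We have $h(0)\le1$ and $h(1)=bs\,QU^{z-1}\le bs$. We claim that there are $q_0\in(0,\frac12]$ and $L_0$ such that
\begin{equation}\label{hq}
cq^{3/2}\le h(q)-1\le Cq^{3/2}\qquad\text{whenever }(L_0/n_0)^{2/3}\le q\le q_0 .
\end{equation}

Indeed $\Delta_n(z)\le G(u_c(z))=0$. So \eqref{main} gives $u_{n+1}(z)-u_n(z)\ge c(1-u_n(z))^2$, and hence $1-u_n(z)\le C/n$. Thus $k=k_{\underline\mu,\mu_c}$ satisfies $\int t^{z-2}k(t)\dd t\le C/n_0$. Split the integral $\int t^{z-q-2}k(t)\dd t$ at $t=e^{-1/q}$, and use $k(t)\le t$ below that point. For $q\le z-1$ this gives
\[
0\le u_c(z-q)-u_{n_0}(z-q)\le C\big(n_0^{-1}+e^{-1/q}\big).
\]
Now \eqref{hq} follows from \eqref{threehalves}.

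\begin{lemma}\label{lem:green}
There are constants $\eta\in(0,1)$, $x_*\ge1$, $X_*$, $L$ and $c$ with the following property. If $X\ge X_*$, $n_0\ge LX^{3/2}$ and $x_*\le x_0\le10X$, then
\[
\sum_{0\le j\le LX^{3/2}}(\cP^j\delta_{x_0})([\eta X,X])\ge c\,x_0X^{1/2}.
\]
\end{lemma}

\begin{proof}
We use the classical kernel method. Let $p=1/X$, and take $L\ge L_0$ and $X\ge1/q_0$, so that \eqref{hq} holds on $[p,q_0]$. Let $\ell_j(q):=\int e^{-qx}(\cP^j\delta_{x_0})(\mathrm dx)$, which is convex in $q$. By the definition of $\cP$,
\begin{equation}\label{ell}
\ell_{j+1}(q)+\ell_{j+1}(1+q)=h(q)\ell_j(q),\qquad0\le q\le1 .
\end{equation}

Taking $q=0$ shows that $\ell_j(0)$ is nonincreasing and that $\sum_{j\ge1}\ell_j(1)\le1$. In particular $\ell_j\le1$ on $[0,1]$. Taking $q=1$ gives $\sum_{j\ge1}\ell_j(2)\le2bs$. Taking $q=q_0$ and summing over $j$ gives
\[
(h(q_0)-1)\sum_{j\ge0}\ell_j(q_0)\le1+\sum_{j\ge1}\ell_j(1+q_0)\le C.
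\]

Let $r:=1/h(p)<1$. The function $B(q):=\sum_{j\ge1}r^j\ell_j(q)$ is convex, nonnegative and bounded by $C$ on $[q_0,2]$. Hence it is $C$-Lipschitz on $[1,\frac32]$. By \eqref{ell}, the function $\hat\ell(q):=\sum_{j\ge0}r^j\ell_j(q)$ satisfies
\[
(1-rh(q))\,\hat\ell(q)=e^{-qx_0}-B(1+q).
\]
The left side vanishes at $q=p$. Subtracting that instance of the identity, we obtain
\begin{equation}\label{kernel}
r\,(h(q)-h(p))\,\hat\ell(q)=e^{-px_0}-e^{-qx_0}+O(|q-p|),\qquad0\le q\le q_0 .
\end{equation}

At $q=0$ we have $h(p)-h(0)\ge cp^{3/2}$, so $\hat\ell(0)\le Cx_0X^{1/2}$. Next let $q=\sigma p\le q_0$, with $\sigma$ larger than a suitable constant. Then $h(q)-h(p)\asymp q^{3/2}$ by \eqref{hq}. Since $px_0\le10$, the right side of \eqref{kernel} lies between $cpx_0-C\sigma p$ and $C\sigma px_0$. With constants independent of $\sigma$ and $L$, we deduce that
\[
\hat\ell(\sigma p)\le C\sigma^{-1/2}x_0X^{1/2},\qquad
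\hat\ell(\sigma p)\ge c\,\sigma^{-3/2}x_0X^{1/2}\quad\text{if }x_0\ge C\sigma .
\]

For $\eta\le1/\sigma$ and all real $x$, we have
\[
e^{-\sigma px}\le\ind_{[\eta X,X]}(x)+e^{-\sigma}+e^{1-px/\eta}.
\]
Also, since $\ell_j(0)$ is nonincreasing,
\[
\sum_{j>LX^{3/2}}r^j\ell_j(0)\le r^{LX^{3/2}}\hat\ell(0)\le e^{-cL}\hat\ell(0).
\]
If $x_0\ge C\sigma$ and $p/\eta\le q_0$, the sum in the lemma is therefore at least
\[
\hat\ell(\sigma p)-(e^{-\sigma}+e^{-cL})\hat\ell(0)-e\,\hat\ell(p/\eta)
\ge\big(c\sigma^{-3/2}-Ce^{-\sigma}-Ce^{-cL}-C\eta^{1/2}\big)x_0X^{1/2}.
\]
We choose $\sigma$ large, then $L$ large and $\eta$ small, and finally $x_*$ and $X_*$.
\end{proof}

\subsection{Induction on scales}
Increase $X_*$ so that $\eta X_*\ge x_*$. Define
\[
M_n(X):=\int_{\eta X}^Xf_n(x)\dd x,\qquad J=J(X):=\lfloor LX^{3/2}\rfloor+1 .
\]
Both $f_n$ and $\rho_n$ are nondecreasing in $n$. Let $S_n$ denote the last term in Lemma \ref{lem:ineq}. Iterating that lemma gives $f_{n+J}\ge\sum_{j<J}\cP^jS_n$, and also $f_{n+J}\ge\cP^jf_n$ for each $j<J$. We average the second bound over $j$ and apply Lemma \ref{lem:green}. For $X\ge X_*$ and $n_0\ge LX^{3/2}$, this gives
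\begin{equation}\label{step}
M_{n+J}(X)\ge cX^{1/2}\int_{x_*}^{10X}x\,\big[\gep\chi_++\chi_+*\rho_n*\rho_n+X^{-3/2}f_n\big](x)\dd x .
\end{equation}
Put $\theta=3/2$ if $z<2$, and $\theta=1/2$ if $z=2$.

\begin{lemma}\label{lem:scale}
After increasing $X_*$, there is a constant $\Theta$ such that, for $X\ge X_*$ and $n_0\ge LX^{3/2}$,
\[
M_n(2X)\ge\Theta(2X)^{-\theta}\quad\Longrightarrow\quad M_{n+J(X)}(X)\ge4M_n(2X)\ge\Theta X^{-\theta}.
\]
\end{lemma}

\begin{proof}
Write $M=M_n(2X)$, $I=[2\eta X,2X]$ and $I'=[\eta X,4X]$. We have $\chi(x)\asymp e^{(z-1)x}$ for $x\le0$, and $\chi(x)\asymp e^{-(2-z)x}$ for $x\ge0$. Therefore
\[
\int_I\chi(x-v)\dd x\le Ce^{-cX}\int_{I'}\chi(x-v)\dd x
\]
for all $v>4X$. If $z<2$, this also holds for all $v<\eta X$.

Suppose that $z<2$. Then $\chi$ is integrable, and \eqref{chi} gives
\[
M\le C\rho_n(I')+Ce^{-cX}\int_{I'}f_n .
\]
The function $\chi_+*\rho_n*\rho_n$ has mass at least $c\rho_n(I')^2$ on $[2\eta X,8X+1]$. So \eqref{step} yields
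\[
M_{n+J}(X)\ge cX^{3/2}\rho_n(I')^2+c\int_{I'}f_n .
\]

Suppose that $z=2$, and put $m=\rho_n((-\infty,4X])$. Since $\chi\le1$, we have $M\le2Xm+Ce^{-cX}\int_{I'}f_n$. Also $\chi_+*\rho_n*\rho_n\ge m^2$ on $[8X,10X]$. So \eqref{step} yields
\[
M_{n+J}(X)\ge cX^{5/2}m^2+c\int_{I'}f_n .
\]

In both cases $M_{n+J}(X)\ge c\min(X^\theta M^2,e^{cX}M)$. This is at least $4M$ if $X_*$ and $\Theta$ are large enough. The last inequality of the lemma holds because $2^\theta<4$.
\end{proof}

\begin{proof}[Proof of the lower bounds in cases {\rm(II)} and {\rm(III)}]
Take $n=0$ in \eqref{step} and keep only the first term. This gives $M_J(X)\ge c\gep X^{1/2}$ if $z<2$, and $M_J(X)\ge c\gep X^{5/2}$ if $z=2$. Let $X_0=2^iX_*$, where $i\ge0$ is the smallest integer for which this lower bound is at least $\Theta X_0^{-\theta}$. Then
\[
X_0\asymp\gep^{-1/2}\ \text{ in case (III)},\qquad X_0\asymp\gep^{-1/3}\ \text{ in case (II)}.
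\]

We now choose $n_0=\lceil LX_0^{3/2}\rceil$ and apply Lemma \ref{lem:scale} $i$ times. The total number of steps is
\[
n=\sum_{l=0}^iJ(2^lX_*)\le CX_0^{3/2},
\]
and we obtain
\[
M_n(X_*)\ge4^i\,\Theta X_0^{-\theta}\ge2^{i/2}\,\Theta X_*^{-\theta}.
\]
This tends to infinity as $\gep\downarrow0$. On the other hand, since $\int t\log t\dd\underline\mu\ge0$,
\[
M_n(X_*)\le CK_n(0)\le C\,Q[W_{n_0+n}\log W_{n_0+n}].
\]
For small $\gep$, Lemma \ref{lem:fv}(c) therefore gives
\[
F\ge cs^{-3(n_0+n)}\ge\exp(-CX_0^{3/2}).
\]
Finally $X_0^{3/2}\asymp\gep^{-3/4}$ in case (III), and $X_0^{3/2}\asymp\gep^{-1/2}$ in case (II). This completes the proof of Theorem \ref{th:main}.
\end{proof}

\section{Some remarks on open questions}\label{sec:open}

In Theorem \ref{th:marg} and in case (I), we have not identified the bounded prefactor. In cases (II) and (III), we have not proved that $\gep^{1/2}\log F$ and $\gep^{3/4}\log F$, respectively, have limits. Case (II) is the boundary between the other two, and we have not exhibited an example of it. In case (III) we have no closed formula for $\gb_c$; it is characterized by Proposition \ref{prop:sing}. Finally, our arguments rely on the disorder being renewed at every step of \eqref{rec}, so they do not cover the model with bond disorder.

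\end{document}
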